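\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}{\eta^{\mathrm{step}}}
\newcommand{\til}{\widetilde}

\title[An elementary proof of the upper-tail LDP for ASEP]{An Elementary Proof of the Upper-tail Large Deviation Principle for the ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F10, Secondary 82C22}
\keywords{ASEP, Lyapunov exponents, large deviations, time reversal, monotonicity}

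\begin{document}

\begin{abstract}
Das and Zhu computed the Lyapunov exponents and the upper-tail rate function for the current of the asymmetric simple exclusion process (ASEP) with step initial data by analyzing a Fredholm determinant. We give a short, self-contained proof of both results that uses no formula for the law of the current. The main observation is that moving a particle to the right can only make a configuration less likely. The proof gives explicit bounds at finite times, and it treats the totally asymmetric case as well.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The ASEP and main results}
This paper gives an elementary proof of the upper-tail Large Deviation Principle (LDP) for the \textit{asymmetric simple exclusion process} (ASEP). Fix $q\in(\frac12,1]$ and put $p=1-q$, $\gamma=q-p$ and $\tau=p/q$. Particles on $\Z$ try to jump one step to the right at rate $q$ and one step to the left at rate $p$, and a jump onto an occupied site is suppressed. The case $q=1$ is the totally asymmetric process (TASEP). We start from the \textit{step} configuration, in which exactly the negative sites are occupied, and we write $H_0(t)$ for the number of particles to the right of zero at time $t$.

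The typical value of $H_0(t/\gamma)$ is $t/4$, with fluctuations of order $t^{1/3}$ \cite{tw}. The upper tail of $-H_0$ is the event that the current falls short of this value by an amount of order $t$. Its exponential rate was found by Das and Zhu, who proved the following two theorems for $q<1$ \cite[Theorems 1.1 and 1.2]{dz}.

\begin{theorem}\label{thm:mom}
Let $q\in(\frac12,1)$. For every $s>0$,
\begin{equation*}
\lim_{t\to\infty}\frac1t\log\Ex\big[\tau^{sH_0(t)}\big]=-(q-p)\frac{1-\tau^{s/2}}{1+\tau^{s/2}}.
\end{equation*}
\end{theorem}

\begin{theorem}\label{thm:ldp}
Let $q\in(\frac12,1]$ and $\Phi_+(y):=\sqrt y-(1-y)\tanh^{-1}(\sqrt y)$. For every $y\in(0,1)$,
\begin{equation}\label{eq:ldp}
\lim_{t\to\infty}\frac1t\log\P\Big(-H_0\big(\tfrac t\gamma\big)+\tfrac t4>\tfrac t4y\Big)=-\Phi_+(y).
\end{equation}
Moreover, $y^{-3/2}\Phi_+(y)\to\frac23$ as $y\to0^+$.
\end{theorem}

We deduce both from one finite-time estimate. Let $N_0(t)$ be the number of particles at sites $x\ge0$ at time $t$, so that
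\begin{equation}\label{eq:HN}
N_0(t)-1\le H_0(t)\le N_0(t).
\end{equation}

\begin{theorem}\label{thm:main}
Let $q\in(\frac12,1]$. For all $\theta>0$ and $t\ge1$,
\begin{equation}\label{eq:main}
-\gamma t\tanh\tfrac\theta4-7\theta t^{2/3}\ \le\ \log\Ex\big[e^{-\theta N_0(t)}\big]\ \le\ -\gamma t\tanh\tfrac\theta4 .
\end{equation}
\end{theorem}

\begin{remark}
We do not use the hydrodynamic limit. In fact, dividing \eqref{eq:main} by $\theta$ and letting $\theta\to0$ gives $0\le\Ex[N_0(t)]-\gamma t/4\le7t^{2/3}$. The error term in \eqref{eq:main} is not sharp: for noninteger $s$, the analysis in \cite{dz} detects a polynomial prefactor in the moments, which our method does not see.
\end{remark}

\subsection{Sketch of proof}
The two inequalities in \eqref{eq:main} have separate proofs. Both involve the densities
\begin{equation}\label{eq:ab}
a:=\frac1{1+e^{-\theta/2}},\quad b:=1-a,\qquad\text{which satisfy}\qquad \frac{b^2}{a^2}=e^{-\theta},\quad a-b=\tanh\tfrac\theta4 .
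\end{equation}

For the upper bound, start the process from independent occupation variables with density $a$ on the negative sites and $b$ on the others. A local computation shows that the current $J(t)$ through the origin then satisfies $\Ex[e^{-\theta J(t)}]=e^{-\gamma(a-b)t}$. The step configuration produces a larger current than any other, and the bound follows.

The lower bound rests on the fact that $\P(\eta(t)=\eta)$ cannot increase when a particle of $\eta$ is moved to the right. Indeed, by time reversal this probability is $e^{-\gamma t}$ times the probability that the ASEP with the opposite drift, started from $\eta$, is in the step configuration at time $t$. The latter is monotone in $\eta$ by coupling.

We then spread the weight $e^{-\theta N_0}$ evenly over $L$ consecutive bonds, which changes it by a bounded factor, and differentiate its expectation in time. The logarithmic rate of decay is roughly $\theta$ times the average current across these bonds under the weighted law. Monotonicity gives two facts about this law and its density profile $\rho_x$. The current at $x$ is at most about $\gamma\rho_x(1-\rho_x)$, and the density must drop across a bond in proportion to the current it carries. So the density cannot stay at $\frac12$, where the current would be largest. The fastest decay allowed by these two constraints occurs when the density falls from $a$ to $b$, and its rate is $\gamma(a-b)$.

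\subsection{Comparison to Previous Works}
For the TASEP, the upper-tail rate function goes back to Sepp\"al\"ainen \cite{sep} and Johansson \cite{joh}. Both use last-passage percolation, which has no exact counterpart when $p>0$. For the ASEP, Damron, Petrov and Sivakoff \cite{dps} proved a one-sided bound that is sharp for small $y$. The proof of Das and Zhu \cite{dz} starts from the Fredholm determinant formula of Borodin, Corwin and Sasamoto \cite{bcs} and extracts fractional moments as in \cite{dt}. It then requires a steepest descent analysis of the trace, with infinitely many critical points, and bounds on all higher terms of the Fredholm series. Another route to tail estimates is the identity of Borodin and Olshanski \cite{bo} between the ASEP and the discrete Laguerre ensemble, used for example in \cite{acg}. That route also needs an exact formula followed by asymptotic analysis. The proof below needs neither.

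Our upper bound follows a known method. The identity \eqref{eq:rains} is the ASEP form of an identity of Rains \cite{rains}. Emrah, Janjigian and Sepp\"al\"ainen \cite{ejs} combined his identity with monotonicity to bound the upper tail in exponential last-passage percolation, and Landon and Sosoe \cite{ls} carried the method over to moderate deviations of the stationary stochastic six-vertex model and the ASEP. Product measures with a downward jump in density at a weighted bond also appear in the work of Belitsky and Sch\"utz \cite{bs}. We include a direct proof for completeness.

The contribution of this paper is the lower bound. We have not seen Lemma \ref{lem:dec}, or the use made of it here, in the literature, but the ingredients have precedents. Time reversal is a familiar idea in the hydrodynamic large deviations of the TASEP; see Jensen \cite{jen}, Varadhan \cite{var}, and Quastel and Tsai \cite{qt}, who proved the full LDP for that model from determinantal formulas. Lemma \ref{lem:dec} is analogous to the fact, used by Peres and Winkler \cite{pw}, that a reversible monotone system started from an extremal state has a monotone density with respect to equilibrium. Here the reference measure is the counting measure, for which the ASEP is not reversible. Finally, Lemma \ref{lem:cur} is a quantitative version of a step in Rost's proof of the law of large numbers \cite{rost} (see also \cite[Chapter VIII]{lig}), where the current is bounded using exchangeability and Jensen's inequality.

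\subsection*{Notation}
A configuration is an element $\eta\in\{0,1\}^{\Z}$, with $\eta_x=1$ when $x$ is occupied. The step configuration is $\step$, and $\eta(t)$ is the state at time $t$. \textit{Bond $x$} joins the sites $x-1$ and $x$. We call $(\eta_{x-1},\eta_x)$ the \textit{pattern} at bond $x$, and $\eta^x$ denotes $\eta$ with these two entries exchanged. The expectation of $f$ under a measure $\mu$ is written $\mu[f]$.

\subsection*{Outline}
Section \ref{sec:main} recalls the graphical construction and derives the three theorems from Proposition \ref{p:up} (upper bound) and Proposition \ref{p:low} (lower bound). Section \ref{sec:up} proves the first proposition and Section \ref{sec:low} the second.

\section{Proof of Main Results}\label{sec:main}

\subsection{Properties of the height function}\label{sec:height}
Let $\Omega$ be the countable set of configurations obtained from $\step$ by finitely many exchanges $\eta\mapsto\eta^x$. The \textit{height function} of $\eta\in\Omega$ is $N_x(\eta):=\sum_{z\ge x}\eta_z$, and we write $N_x(t)=N_x(\eta(t))$. It is nonnegative, equals $-x$ for all sufficiently negative $x$, and satisfies $N_x-N_{x+1}=\eta_x\le 1$. Hence
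\begin{equation}\label{eq:min}
N_x(\eta)\ge\max(-x,0)=N_x(\step),\qquad \eta\in\Omega,\ x\in\Z.
\end{equation}

We use the standard graphical construction. Each bond carries a right clock of rate $q$ and a left clock of rate $p$, and all clocks are independent Poisson processes. A right ring turns the pattern $(1,0)$ into $(0,1)$, and a left ring does the opposite. Almost surely there are bonds arbitrarily far out on both sides whose clocks do not ring during $[0,t]$. So the process started in $\Omega$ makes finitely many jumps by time $t$, and it is a nonexplosive Markov chain on $\Omega$.

A ring at bond $x$ changes no height other than $N_x$, and it replaces $N_x$ by
\begin{equation}\label{eq:update}
\min(N_{x-1},\,N_{x+1}+1)\quad\text{(right ring)},\qquad \max(N_{x-1}-1,\,N_{x+1})\quad\text{(left ring)}.
\end{equation}
Both expressions are nondecreasing in the heights. Thus two ordered height functions stay ordered when they are driven by the same clocks. Nothing in this subsection uses the assumption $q>p$.

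\subsection{Proof of Theorems \ref{thm:mom}, \ref{thm:ldp} and \ref{thm:main}}
The next two propositions are proved in Sections \ref{sec:up} and \ref{sec:low}.

\begin{proposition}\label{p:up}
For all $\theta,t>0$, we have $\log\Ex[e^{-\theta N_0(t)}]\le-\gamma t\tanh\frac\theta4$.
\end{proposition}

\begin{proposition}\label{p:low}
For all $\theta,t>0$ and every integer $k\ge1$,
\begin{equation*}
\log\Ex\big[e^{-\theta N_0(t)}\big]\ge-\gamma t\tanh\tfrac\theta4-\theta\Big(k^2+\frac{3t}k\Big).
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:mom}]
For $t\ge1$ take $k=\lceil t^{1/3}\rceil\le2t^{1/3}$. Then $k^2+3t/k\le7t^{2/3}$, and the two propositions give \eqref{eq:main}. By \eqref{eq:HN} it follows that
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\frac1t\log\Ex\big[e^{-\theta H_0(t)}\big]=-\gamma\tanh\tfrac\theta4=-\gamma\,\frac{1-e^{-\theta/2}}{1+e^{-\theta/2}},\qquad\theta>0.
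\end{equation}
Theorem \ref{thm:mom} is the case $e^{-\theta}=\tau^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
We use Cram\'er's change of measure. Put $X_t=H_0(t/\gamma)/t$ and $\lambda(\theta)=\tanh\frac\theta4$. By \eqref{eq:limit}, $\frac1t\log\Ex[e^{-\theta tX_t}]\to-\lambda(\theta)$ for all $\theta>0$. The derivative $\lambda'=(1-\lambda^2)/4$ is strictly decreasing on $(0,\infty)$, and $\theta_y:=4\tanh^{-1}(\sqrt y)$ satisfies
\begin{equation*}
\lambda'(\theta_y)=\tfrac{1-y}4,\qquad\lambda(\theta_y)-\theta_y\lambda'(\theta_y)=\Phi_+(y).
\end{equation*}
The event in \eqref{eq:ldp} is $A_t:=\{X_t<\lambda'(\theta_y)\}$. Markov's inequality for $e^{-\theta_ytX_t}$ gives $\limsup_{t\to\infty}\frac1t\log\P(A_t)\le-\Phi_+(y)$.

For the reverse inequality, fix $\theta>\theta_y$ and $0<\delta<\lambda'(\theta_y)-\lambda'(\theta)$, so that $A_t$ contains $B_t:=\{|X_t-\lambda'(\theta)|<\delta\}$. Let $\Q_t$ be the probability measure with density proportional to $e^{-\theta tX_t}$ with respect to $\P$. For $|\sigma|<\theta$,
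\begin{equation*}
\lim_{t\to\infty}\frac1t\log\Q_t\big[e^{-\sigma t(X_t-\lambda'(\theta))}\big]=\lambda(\theta)-\lambda(\theta+\sigma)+\sigma\lambda'(\theta),
\end{equation*}
which is $O(\sigma^2)$ as $\sigma\to0$. Markov's inequality with a small $\sigma$ of each sign shows that $\Q_t(B_t)\to1$. Since
\begin{equation*}
\P(A_t)\ge\P(B_t)\ge\Ex\big[e^{-\theta tX_t}\big]\,e^{\theta t(\lambda'(\theta)-\delta)}\,\Q_t(B_t),
\end{equation*}
we get $\liminf_{t\to\infty}\frac1t\log\P(A_t)\ge-\lambda(\theta)+\theta\lambda'(\theta)-\theta\delta$. Letting $\delta\downarrow0$ and then $\theta\downarrow\theta_y$ proves \eqref{eq:ldp}. Finally, $\tanh^{-1}(z)=z+z^3/3+O(z^5)$ gives $\Phi_+(y)=\frac23y^{3/2}+O(y^{5/2})$.
\end{proof}

\section{Upper Bound on the Moments}\label{sec:up}

We compare the step configuration with Bernoulli initial data. We do this on a finite interval with reservoirs, so that the computation involves only a finite matrix.

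\begin{proof}[Proof of Proposition \ref{p:up}]
Recall $a$ and $b$ from \eqref{eq:ab}, and fix $n\ge2$. Let $\xi(t)$ be the exclusion process on the sites $-n,\dots,n-1$ that uses the same clocks as $\eta(t)$ at the bonds $|x|<n$ and has the following additional, independent moves:
\begin{itemize}
\item site $-n$ flips from $0$ to $1$ at rate $qa$, and from $1$ to $0$ at rate $pb$;
\item site $n-1$ flips from $1$ to $0$ at rate $qa$, and from $0$ to $1$ at rate $pb$.
\end{itemize}
The initial state is independent of the clocks. Its law $\nu$ is the product measure with density $a$ at the sites $x<0$ and density $b$ at the sites $x\ge0$. Let $J(t)$ be the number of right jumps minus the number of left jumps of $\xi$ across bond $0$ up to time $t$.

\medskip
\noindent\textbf{Step 1.} We first show that
\begin{equation}\label{eq:rains}
\Ex\big[e^{-\theta J(t)}\big]=e^{-\gamma(a-b)t}.
\end{equation}
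Take the generator matrix of $\xi$, multiply the entries for right jumps across bond $0$ by $e^{-\theta}$ and those for left jumps across bond $0$ by $e^{\theta}$, and leave the diagonal unchanged. Call the result $M$. The row vector $v_t(\xi)=\Ex[e^{-\theta J(t)}\ind_{\xi(t)=\xi}]$ solves the forward equation $v_t'=v_tM$ with $v_0=\nu$. So it suffices to check that $\nu M=-\gamma(a-b)\nu$.

The ratio $(\nu M)(\xi)/\nu(\xi)$ is a sum of terms of the form ``inflow minus outflow'', one for each bond and one for each end of the interval. An exchange at a bond $x\ne0$ preserves $\nu$. A right jump across bond $0$ multiplies $\nu$ by $b^2/a^2=e^{-\theta}$, which matches the weight in $M$, and likewise for a left jump. Therefore every bond $|x|<n$ contributes $q-p$ if its pattern is $(0,1)$, contributes $p-q$ if its pattern is $(1,0)$, and contributes $0$ otherwise. In all cases this equals $\gamma(\xi_x-\xi_{x-1})$.

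The left end contributes $qa\cdot\frac ba-pb=\gamma b$ if $\xi_{-n}=1$, and $pb\cdot\frac ab-qa=-\gamma a$ if $\xi_{-n}=0$. This equals $\gamma(\xi_{-n}-a)$. In the same way, the right end contributes $\gamma(b-\xi_{n-1})$. The sum telescopes:
\begin{equation*}
\frac{(\nu M)(\xi)}{\nu(\xi)}=\gamma(\xi_{-n}-a)+\gamma\sum_{|x|<n}(\xi_x-\xi_{x-1})+\gamma(b-\xi_{n-1})=-\gamma(a-b).
\end{equation*}

\medskip
\noindent\textbf{Step 2.} We now compare $J(t)$ with $N_0(t)$. Define heights $\til N_x(t)$ for $|x|\le n$ by $\til N_0(t)=J(t)$ and $\til N_x(t)-\til N_{x+1}(t)=\xi_x(t)$. For $|x|<n$ they evolve by \eqref{eq:update}, and initially $\til N_x(0)\le\max(-x,0)=N_x(0)$.

Let $G_n$ be the event that there are bonds $x_-$ and $x_+$, with $-n<x_-<0<x_+<n$, whose clocks do not ring during $[0,t]$. On $G_n$ the heights at $x_\pm$ do not move, so the inequality $\til N_x\le N_x$ persists on $[x_-,x_+]$ up to time $t$. In particular $J(t)\le N_0(t)$ on $G_n$, and \eqref{eq:rains} gives
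\begin{equation*}
\Ex\big[e^{-\theta N_0(t)}\big]\le e^{-\gamma(a-b)t}+\P(G_n^c)\le e^{-\gamma(a-b)t}+2(1-e^{-t})^{n-1}.
\end{equation*}
Let $n\to\infty$ and recall that $a-b=\tanh\frac\theta4$.
\end{proof}

\section{Lower Bound on the Moments}\label{sec:low}

Call a probability measure $\mu$ on $\Omega$ \textit{decreasing} if
\begin{equation}\label{eq:dec}
\mu(\eta^x)\le\mu(\eta)\qquad\text{whenever }(\eta_{x-1},\eta_x)=(1,0).
\end{equation}
In Section \ref{sec:dec} we show that the law of $\eta(t)$ is decreasing, and we bound the probability of the pattern $(1,0)$ under any decreasing measure. In Section \ref{sec:pf} we apply this bound to a weighted version of the law.

\subsection{Decreasing measures}\label{sec:dec}

\begin{lemma}\label{lem:dec}
For every $t>0$, the law of $\eta(t)$ is decreasing.
\end{lemma}

\begin{proof}
Let $\P^*_\eta$ be the law of the ASEP started from $\eta\in\Omega$ with the rates $p$ and $q$ interchanged. We claim that
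\begin{equation}\label{eq:rev}
\P(\eta(t)=\eta)=e^{-\gamma t}\,\P^*_\eta(\eta(t)=\step).
\end{equation}
Write $r(\omega,\omega')$ for the jump rates of the original chain and $R(\omega)$ for its total rate out of $\omega$. Define $r^*$ and $R^*$ in the same way for the new chain. Then $r(\omega,\omega')=r^*(\omega',\omega)$. Every $\omega\in\Omega$ is full far to the left and empty far to the right, so it has exactly one more pattern $(1,0)$ than it has patterns $(0,1)$. Hence $R(\omega)=R^*(\omega)+\gamma$.

The left side of \eqref{eq:rev} is obtained from
\begin{equation*}
\prod_{i=1}^m r(\omega_{i-1},\omega_i)\prod_{i=0}^m e^{-t_iR(\omega_i)}
=e^{-\gamma t}\prod_{i=1}^m r^*(\omega_i,\omega_{i-1})\prod_{i=0}^m e^{-t_iR^*(\omega_i)}
\end{equation*}
by integrating over holding times with $t_0+\dots+t_m=t$ and summing over all finite paths $\step=\omega_0,\dots,\omega_m=\eta$. Reading each path backwards gives the right side of \eqref{eq:rev}.

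Now suppose that $(\eta_{x-1},\eta_x)=(1,0)$, so that the height function of $\eta^x$ lies above that of $\eta$. Run the new chain from $\eta^x$ and from $\eta$ with the same clocks. The height functions stay ordered, and by \eqref{eq:min} both stay above that of $\step$. So if the first copy equals $\step$ at time $t$, then so does the second. By \eqref{eq:rev}, this proves \eqref{eq:dec}.
\end{proof}

The next lemma says that, where the density of a decreasing measure varies slowly, the pattern $(1,0)$ is not much more likely than under a Bernoulli measure.

\begin{lemma}\label{lem:cur}
Let $\mu$ be decreasing, and put $\rho_x=\mu[\eta_x]$ and $c_x=\mu[\eta_{x-1}(1-\eta_x)]$. Then $\rho_x$ is nonincreasing in $x$. For every $x\in\Z$, every integer $k\ge1$ and every $u\in[\rho_x,\rho_{x-1}]$,
\begin{equation}\label{eq:cur}
c_x\le u(1-u)+\delta_x,\qquad\text{where }\ \delta_x:=\tfrac1k+2(\rho_{x-1}-\rho_{x+k-1}).
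\end{equation}
\end{lemma}

\begin{proof}
Let $f\ge0$ be a bounded function that does not depend on $\eta_{z-1}$ or $\eta_z$. Pairing $\eta$ with $\eta^z$ and using \eqref{eq:dec} gives $\mu[f\eta_z]\le\mu[f\eta_{z-1}]$. The case $f=1$ shows that $\rho$ is nonincreasing. Applying the inequality repeatedly, first with $f=\eta_j$ and then with $f=\eta_{x-1}$, we get
\begin{equation*}
\mu[\eta_i\eta_j]\le\mu[\eta_{x-1}\eta_j]\le\mu[\eta_{x-1}\eta_x],\qquad x\le i<j.
\end{equation*}
Put $S=\eta_x+\dots+\eta_{x+k-1}$ and $v=\rho_{x+k-1}$. Then
\begin{equation*}
k^2v^2\le\mu[S]^2\le\mu[S^2]\le k+k^2\mu[\eta_{x-1}\eta_x].
\end{equation*}
Thus $c_x=\rho_{x-1}-\mu[\eta_{x-1}\eta_x]\le\rho_{x-1}-v^2+\frac1k$. This implies \eqref{eq:cur}, because $v\le u\le\rho_{x-1}$ and so
\begin{equation*}
\rho_{x-1}-v^2-u(1-u)=(\rho_{x-1}-u)+(u^2-v^2)\le2(\rho_{x-1}-v).\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition \ref{p:low}}\label{sec:pf}
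Put $L=k^2$ and $\e=\theta/L$, and define
\begin{equation*}
W(\eta):=\exp\Big(-\e\sum_{x=1}^LN_x(\eta)\Big),\qquad Z(t):=\Ex[W(\eta(t))].
\end{equation*}
Then $0<W\le1$ and $Z(0)=1$. Since $N_x\ge N_0-L$ for $1\le x\le L$, we have $\Ex[e^{-\theta N_0(t)}]\ge e^{-\theta k^2}Z(t)$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
-\frac{Z'(t)}{Z(t)}\le\gamma\tanh\tfrac\theta4+\frac{3\theta}k\qquad\text{for all }t>0.
\end{equation}

Fix $t>0$ and consider the probability measure $\mu(\eta):=\P(\eta(t)=\eta)W(\eta)/Z(t)$. A right jump across bond $x$ multiplies $W$ by $e^{-\e}$ if $1\le x\le L$, and leaves $W$ unchanged otherwise. By Lemma \ref{lem:dec}, $\mu$ is decreasing, and moreover
\begin{equation}\label{eq:strict}
\mu(\eta^x)\le e^{-\e}\mu(\eta)\qquad\text{if }1\le x\le L\text{ and }(\eta_{x-1},\eta_x)=(1,0).
\end{equation}
Let $\rho_x$, $c_x$ and $\delta_x$ be as in Lemma \ref{lem:cur}, and set
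\begin{equation*}
\til c_x:=\mu[(1-\eta_{x-1})\eta_x],\qquad m_x:=(1-e^{-\e})c_x .
\end{equation*}
Note that $c_x-\til c_x=\rho_{x-1}-\rho_x$. We prove \eqref{eq:goal} in three steps.

\medskip
\noindent\textbf{Step 1.} We bound the left side of \eqref{eq:goal} in terms of $\sum m_x$. The function $W$ is bounded and changes only at rings of the bonds $1,\dots,L$. By Dynkin's formula, $Z$ is continuously differentiable and
\begin{equation*}
-\frac{Z'(t)}{Z(t)}=\sum_{x=1}^L\big[q(1-e^{-\e})c_x-p(e^{\e}-1)\til c_x\big]\le(1-e^{-\e})\sum_{x=1}^L(qc_x-p\til c_x).
\end{equation*}
Here $qc_x-p\til c_x=\gamma c_x+p(\rho_{x-1}-\rho_x)$. The second term telescopes, so
\begin{equation}\label{eq:deriv}
-\frac{Z'(t)}{Z(t)}\le\gamma\sum_{x=1}^Lm_x+p\e .
\end{equation}

\medskip
\noindent\textbf{Step 2.} We record two constraints for each $1\le x\le L$. Summing \eqref{eq:strict} over $\eta$ gives $\til c_x\le e^{-\e}c_x$, that is, $m_x\le\rho_{x-1}-\rho_x$. Also $m_x\le\e c_x$, and $c_x$ is bounded by \eqref{eq:cur}. Hence $\ell_x:=\max(m_x-\e\delta_x,0)$ satisfies
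\begin{equation}\label{eq:two}
\ell_x\le\rho_{x-1}-\rho_x\qquad\text{and}\qquad\ell_x\le\e\,u(1-u)\ \text{ for all }u\in[\rho_x,\rho_{x-1}].
\end{equation}
Replacing $m_x$ by $\ell_x$ costs little. Indeed, $\sum_{x=1}^L\delta_x=L/k+2\sum_{j=0}^{k-1}(\rho_j-\rho_{L+j})\le3k$, and therefore
\begin{equation}\label{eq:err}
\sum_{x=1}^Lm_x\le\sum_{x=1}^L\ell_x+\frac{3\theta}k .
\end{equation}

\medskip
\noindent\textbf{Step 3.} We show that $\sum_{x=1}^L\ell_x\le a-b$. By the first inequality in \eqref{eq:two}, the intervals $(\rho_x,\rho_x+\ell_x)$, $1\le x\le L$, are disjoint subsets of $(0,1)$, some possibly empty. By the second, the integral of $\frac1{u(1-u)}$ over each of them is at most $\e$. Their union $U$ thus has length $\sum_x\ell_x$ and satisfies
\begin{equation*}
\int_U\frac{\d u}{u(1-u)}\le L\e=\theta=2\log\frac ab=\int_b^a\frac{\d u}{u(1-u)} .
\end{equation*}
On $(0,1)$, the function $1-\frac{ab}{u(1-u)}$ is nonnegative exactly when $u\in[b,a]$. Consequently,
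\begin{equation*}
\sum_{x=1}^L\ell_x-ab\,\theta\le\int_U\Big(1-\frac{ab}{u(1-u)}\Big)\d u\le\int_b^a\Big(1-\frac{ab}{u(1-u)}\Big)\d u=a-b-ab\,\theta .
\end{equation*}
So $\sum_x\ell_x\le a-b=\tanh\frac\theta4$. Together with \eqref{eq:deriv} and \eqref{eq:err}, this gives
\begin{equation*}
-\frac{Z'(t)}{Z(t)}\le\gamma\tanh\tfrac\theta4+\frac{3\gamma\theta}k+\frac{p\theta}{k^2}.
\end{equation*}
Since $3\gamma+p\le3$, we obtain \eqref{eq:goal}, and Proposition \ref{p:low} follows. \qed

\begin{thebibliography}{BCS14}

\bibitem[ACG23]{acg} A.~Aggarwal, I.~Corwin and P.~Ghosal. The ASEP speed process. \emph{Adv. Math.} 422, 2023. arXiv:2204.05395.

\bibitem[BCS14]{bcs} A.~Borodin, I.~Corwin and T.~Sasamoto. From duality to determinants for $q$-TASEP and ASEP. \emph{Ann. Probab.} 42:2314--2382, 2014.

\bibitem[BO17]{bo} A.~Borodin and G.~Olshanski. The ASEP and determinantal point processes. \emph{Comm. Math. Phys.} 353:853--903, 2017.

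\bibitem[BS13]{bs} V.~Belitsky and G.~M. Sch\"utz. Microscopic structure of shocks and antishocks in the ASEP conditioned on low current. \emph{J. Stat. Phys.} 152, 2013. arXiv:1301.6920.

\bibitem[DPS18]{dps} M.~Damron, L.~Petrov and D.~Sivakoff. Coarsening model on $\Z^d$ with biased zero-energy flips and an exponential large deviation bound for ASEP. \emph{Comm. Math. Phys.} 362:185--217, 2018.

\bibitem[DT21]{dt} S.~Das and L.-C. Tsai. Fractional moments of the stochastic heat equation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57:778--799, 2021.

\bibitem[DZ22]{dz} S.~Das and W.~Zhu. Upper-tail large deviation principle for the ASEP. \emph{Electron. J. Probab.} 27, article 11, 1--34, 2022. arXiv:2104.00661.

\bibitem[EJS20]{ejs} E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen. Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285, 2020.

\bibitem[Jen00]{jen} L.~Jensen. \emph{Large deviations of the asymmetric simple exclusion process in one dimension}. PhD thesis, New York University, 2000.

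\bibitem[Joh00]{joh} K.~Johansson. Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} 209:437--476, 2000.

\bibitem[Lig85]{lig} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem[LS23]{ls} B.~Landon and P.~Sosoe. Tail estimates for the stationary stochastic six vertex model and ASEP. arXiv:2308.16812, 2023.

\bibitem[PW13]{pw} Y.~Peres and P.~Winkler. Can extra updates delay mixing? \emph{Comm. Math. Phys.} 323:1007--1016, 2013.

\bibitem[QT21]{qt} J.~Quastel and L.-C. Tsai. Hydrodynamic large deviations of TASEP. arXiv:2104.04444, 2021.

\bibitem[Rai00]{rains} E.~M. Rains. A mean identity for longest increasing subsequence problems. arXiv:math/0004082, 2000.

\bibitem[Ros81]{rost} H.~Rost. Non-equilibrium behaviour of a many particle process: density profile and local equilibria. \emph{Z. Wahrsch. Verw. Gebiete} 58:41--53, 1981.

\bibitem[Sep98]{sep} T.~Sepp\"al\"ainen. Coupling the totally asymmetric simple exclusion process with a moving interface. \emph{Markov Process. Related Fields} 4:593--628, 1998.

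\bibitem[TW09]{tw} C.~A. Tracy and H.~Widom. Asymptotics in ASEP with step initial condition. \emph{Comm. Math. Phys.} 290:129--154, 2009.

\bibitem[Var04]{var} S.~R.~S. Varadhan. Large deviations for the asymmetric simple exclusion process. In \emph{Stochastic Analysis on Large Scale Interacting Systems}, Adv. Stud. Pure Math. 39, 1--27, 2004.

\end{thebibliography}
\end{document}
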